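\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Q}{\mathbf Q}
\newcommand{\f}{\mathbf f}
\newcommand{\h}{\mathbf h}
\newcommand{\Proj}{\mathfrak P}
\newcommand{\Sym}{\mathfrak S_K}
\newcommand{\CF}{C_{\mathcal F}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of adaptive estimation in\\ nonparametric hidden Markov models}
\author{Claude}
\date{Autonomous unpublished manuscript}

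\begin{document}
\maketitle

\begin{abstract}
De Castro, Gassiat and Lacour proved an oracle inequality for the penalized least-squares estimator of the emission densities of a finite state hidden Markov model. We give a short and self-contained proof of their theorem. The stochastic part uses one finite net per model and a union bound. The passage from the law of three observations to the emission densities is obtained by integrating against dual families and expanding a determinant. The argument does not need the generic algebraic assumption of the original theorem, nor the restriction to the event that the preliminary estimate of the transition matrix is close to the truth.
\end{abstract}

\section{Introduction}

\subsection{Context and motivations}
In a hidden Markov model (HMM), an unobserved Markov chain with $K$ states selects, at each time, which of $K$ emission densities generates the observation. If the transition matrix is invertible and the densities are linearly independent, the law of three consecutive observations determines the model, with no parametric assumption \citep{AMR09,GCR16}. One would then like to estimate the emission densities at the rate available for a single observation, although the information about them lies in a function of three observations.

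\citet{DGL16}, hereafter DGL, showed that penalized least squares achieves this adaptively, up to a logarithmic factor. Their main result (Theorem~7 there) has two ingredients. The first is an oracle inequality for the joint density, obtained from bracketing entropy estimates, a chaining inequality and a peeling argument. The second is a lower bound for the error on the joint density in terms of the error on the emission densities. It is proved by contradiction, using an identifiability theorem, an orthogonal decomposition and a second order expansion. It requires an assumption {\bf [HD]}, the nonvanishing of a determinant, which DGL verify for $K=2$ by a computer-assisted calculation.

\subsection{Contribution}
We prove the same inequality for the same estimator, with the same penalty and in both sampling schemes of DGL; see Theorem~\ref{thm:main}. Two observations make the proof short.

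First, each model is a Lipschitz image of a bounded subset of a \emph{normed} space of dimension at most $K^3+KM$, where $M$ is the dimension of the sieve. The volume bound for nets holds in any norm, so we may use one that dominates the supremum norm. A net of mesh $1/N$ then has log-cardinality of order $M\log N$, which is the order allowed by the penalty. No brackets and no chaining are needed.

Second, the joint density has the form $\sum_j a_j\otimes f_j\otimes b_j$. Integrating its first and third variables against the families dual to the true $(a_j)$ and $(b_j)$ gives $K^2$ approximate linear relations between the $f_j$. These relations force each candidate density to be nearly a multiple of a true one, with an error linear in the error on the joint density. This one computation replaces both the identifiability theorem and the local expansion, and {\bf [HD]} never appears. Apart from textbook probability and linear algebra, we use only the Perron--Frobenius theorem.

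\subsection{Related works}
The estimator and the division of the proof into a stochastic and a deterministic part are due to DGL. \citet{Leh19} extended their method to the joint estimation of all the parameters, again under a generic assumption. \citet{Leh18} refined the lower bound to obtain state-by-state adaptivity, and recorded as open whether it always holds for $K>2$. \citet[Theorem~4]{MR24} proved an $\mathbf L^1$ counterpart of the lower bound for use in Bayesian estimation. \citet{PLRH26} give inverse inequalities for Gaussian HMMs.

The three-factor form of the joint density comes from \citet{AMR09} and \citet{AHK12}. Uniqueness of such decompositions goes back to Jennrich \citep[see][]{Har70} and \citet{Kru77}, and a robust version in finite dimension is due to \citet{BCV14}. The first step of our proof of Theorem~\ref{thm:stab} is an elementary Hilbert space version of the linearly independent case of that result. As in their work, one begins by showing that the competing decomposition is well conditioned. Combining an exponential inequality with a union bound over a discretized model is the classical method of complexity regularization \citep{Bar91}. Our exponential inequality uses the usual martingale associated with the Poisson equation, as in \citet{GO02}. None of these results is invoked in the proofs.

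\subsection{Outline of the paper}
Sections~\ref{sec:not} and~\ref{sec:est} describe the model and the estimator. The results are stated in Section~\ref{sec:res}, discussed in Section~\ref{sec:disc} and proved in Section~\ref{sec:proofs}. Appendix~\ref{app:conc} proves the exponential inequality. Appendix~\ref{app:ex}, which is not used in the proofs, gives an example concerning the constants.

\section{Notations and assumptions}\label{sec:not}

\subsection{Nonparametric hidden Markov model}
Let $(X_n)_{n\ge1}$ be a Markov chain on $\X=\{1,\dots,K\}$ with transition matrix $\Q^\star$ and initial law $\pi^\star$. Given the chain, the observations $Y_n\in\Y\subset\R^D$ are independent, and $Y_n$ has Lebesgue density $f^\star_{X_n}$. We write $\f^\star=(f_1^\star,\dots,f_K^\star)$. The data $Z_1,\dots,Z_N$ are either independent copies of $(Y_1,Y_2,Y_3)$ {\bf (Scenario A)}, or the triples $Z_s=(Y_s,Y_{s+1},Y_{s+2})$ {\bf (Scenario B)}.

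For a probability $p$ on $\X^3$ and $\f\in\mathbf L^2(\Y)^K$, put
\[
g^{p,\f}=\sum_{i,j,l}p_{ijl}\,f_i\otimes f_j\otimes f_l .
\]
Each $Z_s$ has density $g^\star=g^{p^\star,\f^\star}$, where $p^\star_{ijl}=\pi^\star_i\Q^\star_{ij}\Q^\star_{jl}$.

A permutation $\sigma\in\Sym$ acts by relabeling: $\pi^\sigma_i=\pi_{\sigma(i)}$, $\Q^\sigma_{ij}=\Q_{\sigma(i)\sigma(j)}$, and similarly for $p^\sigma$ and $\f^\sigma$. Thus $g^{p^\sigma,\f^\sigma}=g^{p,\f}$. We denote by $T_{\Q^\star}$ the group of permutations $\tau$ with $(\Q^\star)^\tau=\Q^\star$.

The sieves are nested subspaces $\Proj_M\subset\mathbf L^2(\Y)$ with dense union, indexed by their dimension $M$, which ranges over an increasing sequence of positive integers. The orthogonal projection of $f_k^\star$ on $\Proj_M$ is $f^\star_{M,k}$, and $\f_M^\star=(f^\star_{M,k})_k$.

\subsection{Assumptions}
We keep the labels of DGL.
\begin{description}
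\item[{[H1]}] $\Q^\star$ is invertible.
\item[{[H2]}] $\Q^\star$ is irreducible and aperiodic.
\item[{[H3]}] $\pi^\star$ is the stationary law of $\Q^\star$.
\item[{[H4]}] $f_1^\star,\dots,f_K^\star$ are linearly independent.
\item[{[HF]}] $\F$ is a fixed closed subset of $\mathbf L^2(\Y)$, whose elements satisfy $\int f=1$, $\|f\|_2\le C_{\F,2}$ and $\|f\|_\infty\le C_{\F,\infty}$.
\end{description}
By the Perron--Frobenius theorem, {\bf [H2]} and {\bf [H3]} imply that all $\pi_k^\star$ are positive, that $1$ is the only eigenvalue of $\Q^\star$ of modulus one, and that the rows of $(\Q^\star)^n$ converge geometrically to $\pi^\star$.

Set $\CF=\max(1,C_{\F,2},C_{\F,\infty})$ and $\|u\|_{2,\infty}=\max(\|u\|_2,\|u\|_\infty)$. Let $\|\cdot\|$ be either $\|\cdot\|_2$ or $\|\cdot\|_{2,\infty}$. Since $\|u\otimes v\otimes w\|\le\|u\|\|v\|\|w\|$, changing one factor at a time gives, for $\f,\f'\in\F^K$,
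\begin{equation}\label{eq:lip}
\|g^{p,\f}\|\le \CF^3,\qquad
\|g^{p,\f}-g^{p',\f'}\|\le \CF^3\|p-p'\|_1+3\CF^2\max_k\|f_k-f'_k\| .
\end{equation}

\section{The penalized least-squares estimator}\label{sec:est}
Let $\hat\Q$ be any estimator with values in the transition matrices, possibly computed from the same data. Let $\hat\pi$ be a stationary law of $\hat\Q$, and set $\hat p_{ijl}=\hat\pi_i\hat\Q_{ij}\hat\Q_{jl}$. The contrast and the models are
\[
\gamma_N(t)=\|t\|_2^2-\frac2N\sum_{s=1}^Nt(Z_s),\qquad
\mathcal S(\hat\Q,M)=\big\{g^{\hat p,\f}:\f\in(\F\cap\Proj_M)^K\big\}.
\]
The estimator $\hat g=g^{\hat p,\hat\f}$, with $\hat\f\in(\F\cap\Proj_{\hat M})^K$, is obtained by minimizing $\gamma_N(t)+\pen(N,M)$ over all $M\le N$ and $t\in\mathcal S(\hat\Q,M)$. Any minimizer may be chosen.

\section{Adaptive estimation of the emission distributions}\label{sec:res}

\subsection{Oracle inequality for the joint density}
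\begin{theorem}\label{thm:oracle}
Assume {\bf [H2]}, {\bf [H3]}, {\bf [HF]} and $\f^\star\in\F^K$. There is $\rho^\star>0$, depending only on $K$ and $\CF$ in Scenario A, and also on $\Q^\star$ in Scenario B, with the following property. Let $N\ge2$ and $x>0$, and suppose that
\begin{equation}\label{eq:pen}
\pen(N,M)\ge\rho^\star\frac{M\log N}{N}\quad\text{for all }M.
\end{equation}
Then, with probability larger than $1-(e-1)^{-1}e^{-x}$, for all $M\le N$ and all $t\in\mathcal S(\hat\Q,M)$,
\[
\|\hat g-g^\star\|_2^2\le3\|t-g^\star\|_2^2+4\,\pen(N,M)+4\rho^\star\frac xN .
\]
\end{theorem}

\subsection{Main result}
To return to the emission densities, we need a lower bound at the true transition matrix only.

\begin{theorem}\label{thm:stab}
Assume {\bf [H1]--[H4]}, {\bf [HF]} and $\f^\star\in\F^K$. There is $C^\star$, depending only on $\Q^\star$, $\f^\star$ and $\F$, such that for all $\f\in\F^K$,
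\[
\min_{\tau\in T_{\Q^\star}}\sum_{k=1}^K\|f^\star_{\tau(k)}-f_k\|_2^2\le C^\star\|g^{p^\star,\f}-g^\star\|_2^2 .
\]
\end{theorem}

\begin{theorem}[Adaptive estimation]\label{thm:main}
Assume {\bf [H1]--[H4]}, {\bf [HF]} and $\f_M^\star\in\F^K$ for all $M$. Let $\rho^\star$ be as in Theorem~\ref{thm:oracle}. There is $A^\star$, depending only on $\Q^\star$, $\f^\star$ and $\F$, such that the following holds for all $N\ge2$, all $x>0$ and all penalties satisfying \eqref{eq:pen}. With probability larger than $1-(e-1)^{-1}e^{-x}$, for every $\sigma\in\Sym$ there is $\tau\in T_{\Q^\star}$ such that
\begin{multline*}
\sum_{k=1}^K\|f^\star_{\tau(k)}-\hat f_{\sigma(k)}\|_2^2\le A^\star\Big[\inf_M\Big\{\sum_{k=1}^K\|f_k^\star-f^\star_{M,k}\|_2^2+\pen(N,M)\Big\}\\
+\|\Q^\star-\hat\Q^\sigma\|_F^2+\|\pi^\star-\hat\pi^\sigma\|_2^2+\frac xN\Big].
\end{multline*}
\end{theorem}

With $\sigma=\tau_N$, this is the inequality of Theorem~7 of DGL. That theorem assumes {\bf [HD]} in addition, and its probability bound contains the extra term $-\P(\hat\Q^{\tau_N}\notin\mathcal V)$, where $\mathcal V$ is a suitable neighborhood of $\Q^\star$.

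\begin{remark}\label{rem:const}
For a given $\Y$ of finite measure, as in all the examples of DGL, the proof shows that $C^\star$ and $A^\star$ depend on $\F$ only through $\CF$. When $\Y$ has infinite measure, they also depend on the distance $\Delta$ defined in \eqref{eq:Delta}. The constant in the proof of DGL likewise depends on the set $\F$, through their set $\mathcal K=\F^K-\f^\star$, although their statement lists only the bounds $C_{\F,2}$ and $C_{\F,\infty}$. Appendix~\ref{app:ex} shows that in infinite measure these bounds alone cannot suffice.
\end{remark}

The event in Theorem~\ref{thm:main} does not depend on $\sigma$. Choosing the best $\sigma$ and integrating over $x$ therefore gives a bound in expectation.

\begin{corollary}\label{cor:exp}
Let $r_N=\E\big[\min_\sigma\{\|\Q^\star-\hat\Q^\sigma\|_F^2+\|\pi^\star-\hat\pi^\sigma\|_2^2\}\big]$. Under the assumptions of Theorem~\ref{thm:main},
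\[
\E\Big[\min_{\sigma}\sum_{k=1}^K\|f^\star_k-\hat f_{\sigma(k)}\|_2^2\Big]\le A^\star\Big[\inf_M\Big\{\sum_{k=1}^K\|f_k^\star-f^\star_{M,k}\|_2^2+\pen(N,M)\Big\}+r_N+\frac1N\Big].
\]
\end{corollary}

Suppose for instance that $\|f^\star_k-f^\star_{M,k}\|_2=O(M^{-s/D})$, that consecutive sieve dimensions have bounded ratios, and that $r_N=O(\log N/N)$. With $\pen(N,M)=\rho M\log N/N$ and $\rho\ge\rho^\star$, the bound is $O\big((\log N/N)^{2s/(2s+D)}\big)$. This is the minimax rate for smoothness $s$ up to the logarithm, and it is attained without knowing $s$.

\section{Discussion}\label{sec:disc}
Although we do not use {\bf [HD]}, the same computation shows that it always holds, which answers a question raised in the discussion of DGL. For a $K\times K$ matrix $U$ whose rows sum to zero, set $h_k=\sum_jU_{kj}f_j^\star$, and let $\mathcal D(U)$ be the squared $\mathbf L^2$ norm of the derivative of $\theta\mapsto g^{p^\star,\f^\star+\theta\h}$ at $\theta=0$. Assumption {\bf [HD]} says that the nonnegative quadratic form $\mathcal D$ has nonzero determinant.

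\begin{lemma}\label{lem:HD}
Under {\bf [H1]--[H4]}, the form $\mathcal D$ is positive definite, for every $K$.
\end{lemma}

We have not revisited the construction of the preliminary estimator $\hat\Q$, which is arbitrary in the main theorem; spectral estimators are studied by \citet{DGLC17}. As in DGL, the rate is governed by the least smooth emission density, and the constants are not uniform near the parameters where {\bf [H1]} or {\bf [H4]} fails.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:oracle}}
Let $\nu(u)=N^{-1}\sum_su(Z_s)-\int ug^\star$, so that
\begin{equation}\label{eq:contrast}
\gamma_N(t)-\gamma_N(g^\star)=\|t-g^\star\|_2^2-2\nu(t-g^\star).
\end{equation}
Let $S_M$ be the set of all $g^{p,\f}$, where $p$ is a probability on $\X^3$ and $\f\in(\F\cap\Proj_M)^K$. This set is deterministic and contains $\mathcal S(\hat\Q,M)$.

The parameters $(p,\f)$ lie in the unit ball of $\R^{K^3}\times(\Proj_M\cap\mathbf L^\infty)^K$ for the norm $\max(\|p\|_1,\max_k\|f_k\|_{2,\infty}/\CF)$. This space has dimension at most $d_M=K^3+KM$. Take a maximal $1/N$-separated set of parameters. The open balls of radius $1/(2N)$ around its points are disjoint and lie in the ball of radius $1+1/(2N)$, so by comparing volumes it has at most $(3N)^{d_M}$ points. By maximality and \eqref{eq:lip}, its image $R_M\subset S_M$ has the property that every $t\in S_M$ satisfies $\|t-t'\|_{2,\infty}\le4\CF^3/N$ for some $t'\in R_M$.

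Set $y_M=d_M\log(3N)+M+2+x$. By Lemma~\ref{lem:conc} in Appendix~\ref{app:conc} and a union bound,
\[
|\nu(t'-g^\star)|\le\frac18\|t'-g^\star\|_2^2+\frac{y_M}{\lambda N}\qquad\text{for all $M$ and all }t'\in R_M,
\]
except on an event of probability at most $\sum_{M\ge1}2e^{-1-M-x}<(e-1)^{-1}e^{-x}$. For $t$ and $t'$ as above,\footnote{The essential supremum bounds the values at the data simultaneously for all functions in a finite-dimensional space, almost surely: it is enough to check this for the rational combinations of a basis.}
\[
|\nu(t-t')|\le8\CF^3/N,\qquad\|t'-g^\star\|_2^2\le2\|t-g^\star\|_2^2+32\CF^6/N^2 .
\]
For $N\ge2$, $y_M-x$ is at most $M\log N$ times a constant depending on $K$. Hence, for a suitable $\rho^\star$ depending only on $K$, $\CF$ and $\lambda$, on the same event,
\begin{equation}\label{eq:unif}
2|\nu(t-g^\star)|\le\frac12\|t-g^\star\|_2^2+\rho^\star\frac{M\log N+x}{N}\qquad\text{for all $M$ and all }t\in S_M .
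\end{equation}
Let $M\le N$ and $t\in\mathcal S(\hat\Q,M)$. By \eqref{eq:pen}, \eqref{eq:contrast}, \eqref{eq:unif} and the definition of $\hat g$,
\begin{align*}
\tfrac12\|\hat g-g^\star\|_2^2
&\le\gamma_N(\hat g)-\gamma_N(g^\star)+\pen(N,\hat M)+\rho^\star x/N\\
&\le\gamma_N(t)-\gamma_N(g^\star)+\pen(N,M)+\rho^\star x/N\\
&\le\tfrac32\|t-g^\star\|_2^2+2\,\pen(N,M)+2\rho^\star x/N.\tag*{$\square$}
\end{align*}

\subsection{Proof of Theorem~\ref{thm:stab}}\label{sec:proofstab}
We drop the stars on $\Q^\star$, $\pi^\star$ and $p^\star$, and set $\eps=\|g^{p,\f}-g^\star\|_2$. The left-hand side of the theorem is at most $4K\CF^2$, so we may assume that $\eps\le\eps_0$, for a constant $\eps_0>0$ as small as we wish. The constants in $O(\cdot)$ depend only on $\Q$, $\f^\star$ and $\CF$. For functions, $O(\cdot)$ refers to the $\mathbf L^2$ norm.

\paragraph{Step 1: each density is found up to a scalar.}
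We have
\begin{equation}\label{eq:three}
g^{p,\f}=\sum_ja_j(\f)\otimes f_j\otimes b_j(\f),\qquad a_j(\f)=\sum_i\pi_i\Q_{ij}f_i,\quad b_j(\f)=\sum_l\Q_{jl}f_l .
\end{equation}
By {\bf [H1]}, {\bf [H4]} and the positivity of $\pi$, each of the families $(a_j(\f^\star))$, $(f_j^\star)$ and $(b_j(\f^\star))$ is linearly independent. Let $(\alpha_k)$, $(\psi_k)$ and $(\beta_k)$ be the respective dual families in the span of the $f_j^\star$; thus $\langle a_j(\f^\star),\alpha_k\rangle=\delta_{jk}$, and so on. Define $K\times K$ matrices, all with entries $O(1)$, by
\[
A_{kj}=\langle a_j(\f),\alpha_k\rangle,\qquad B_{kj}=\langle b_j(\f),\beta_k\rangle,\qquad W_{kj}=A_{kj}B_{kj},\qquad G_{jm}=\langle f_j,\psi_m\rangle .
\]
Integrate $g^{p,\f}-g^\star$ against $\alpha_k$ in the first variable and $\beta_l$ in the third. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:key}
\sum_jA_{kj}B_{lj}\,f_j=\delta_{kl}f_k^\star+O(\eps)\qquad\text{for all }k,l.
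\end{equation}
Taking $l=k$ and the inner product with $\psi_m$ gives $WG=I+O(\eps)$, so $\det W\det G\ge1/2$. As the entries are bounded, $|\det W|$ and $|\det G|$ are both bounded away from zero, and $G^{-1}=O(1)$ by Cramer's rule. For $l\ne k$, \eqref{eq:key} shows that the row vector $(A_{kj}B_{lj})_j$ multiplied by $G$ is $O(\eps)$. Hence
\begin{equation}\label{eq:off}
A_{kj}B_{lj}=O(\eps)\qquad\text{for all $j$ and all }k\neq l.
\end{equation}
One of the $K!$ terms of $\det W$ has modulus at least $|\det W|/K!$; let it be $\pm\prod_kA_{k\sigma(k)}B_{k\sigma(k)}$. Its factors are bounded, so each of them is bounded away from zero. Taking $j=\sigma(k)$ in \eqref{eq:off} now gives $B_{l\sigma(k)}=O(\eps)$ for $l\ne k$. Therefore $W_{lj}=O(\eps)$ unless $j=\sigma(l)$, and \eqref{eq:key} with $l=k$ becomes
\begin{equation}\label{eq:scal}
f_{\sigma(k)}=c_kf_k^\star+O(\eps),\qquad\text{where }c_k=1/W_{k\sigma(k)}=O(1).
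\end{equation}
It remains to show that $\sigma\in T_\Q$ and $c_k=1+O(\eps)$, since the theorem then follows with $\tau=\sigma^{-1}$.

\paragraph{Step 2: the permutation.}
Take the inner product of $g^{p^\sigma,\f^\sigma}-g^\star$ with $\psi_i\otimes\psi_j\otimes\psi_l$. By \eqref{eq:scal},
\begin{equation}\label{eq:ccc}
c_ic_jc_l\,p^\sigma_{ijl}=p_{ijl}+O(\eps).
\end{equation}
Let $8\eta\in(0,1]$ be the smallest nonzero value of $\|p^\tau-p\|_\infty$ over $\tau\in\Sym$, with $8\eta=1$ if there is none. Set
\begin{equation}\label{eq:Delta}
\Delta=\inf\big\{\|f-cf_k^\star\|_2:\ f\in\F,\ k\in\X,\ |c-1|\ge\eta\big\}.
\end{equation}
These functions $cf^\star_k$ form a closed subset of a finite-dimensional space. None of them belongs to $\F$, because their integral is not $1$. As $\F$ is closed and bounded, $\Delta>0$. If $\Y$ has finite measure $|\Y|$, then $\Delta\ge\eta|\Y|^{-1/2}$ by the Cauchy--Schwarz inequality, as claimed in Remark~\ref{rem:const}.

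For $\eps_0$ small enough, \eqref{eq:scal} thus forces $|c_k-1|<\eta$ for all $k$. Then \eqref{eq:ccc} gives $\|p^\sigma-p\|_\infty\le7\eta+O(\eps)<8\eta$, so $p^\sigma=p$. Taking marginals yields $\Q^\sigma=\Q$, that is, $\sigma\in T_\Q$.

\paragraph{Step 3: the scalars.}
Put $v_k=\log c_k$. Since $p^\sigma=p$, \eqref{eq:ccc} gives $v_i+v_j+v_l=O(\eps)$ whenever $\Q_{ij}\Q_{jl}>0$. Multiplying by $\Q_{ij}\Q_{jl}$ and summing over $j$ and $l$, we get
\[
(I+\Q+\Q^2)v=O(\eps).
\]
The matrix on the left is invertible, because $e^{\pm2\pi\mathrm i/3}$ are not eigenvalues of $\Q$. Hence $v=O(\eps)$ and $c_k=1+O(\eps)$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:main}}
Since $\F$ is closed, $\f^\star=\lim_M\f_M^\star$ belongs to $\F^K$. We work on the event of Theorem~\ref{thm:oracle}. Fix $\sigma\in\Sym$ and set $\delta=\|\hat p^\sigma-p^\star\|_1$. Changing one factor at a time in $\pi_i\Q_{ij}\Q_{jl}$ gives
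\[
\delta\le\sqrt K\big(\|\pi^\star-\hat\pi^\sigma\|_2+2\|\Q^\star-\hat\Q^\sigma\|_F\big).
\]
Let $M\le N$. The function $t=g^{\hat p^\sigma,\f_M^\star}$ belongs to $\mathcal S(\hat\Q,M)$, and $\hat g=g^{\hat p^\sigma,\hat\f^\sigma}$. By \eqref{eq:lip},
\[
\|t-g^\star\|_2\le\CF^3\delta+3\CF^2\max_k\|f_k^\star-f^\star_{M,k}\|_2,\qquad
\|g^{p^\star,\hat\f^\sigma}-g^\star\|_2\le\|\hat g-g^\star\|_2+\CF^3\delta .
\]
Theorem~\ref{thm:stab} applied to $\hat\f^\sigma$, followed by Theorem~\ref{thm:oracle} applied to $t$, gives
\[
\min_{\tau\in T_{\Q^\star}}\sum_k\|f^\star_{\tau(k)}-\hat f_{\sigma(k)}\|_2^2
\le2C^\star\Big[7\CF^6\delta^2+54\CF^4\sum_k\|f_k^\star-f^\star_{M,k}\|_2^2+4\,\pen(N,M)+4\rho^\star\frac xN\Big].
\]
If $M>N$, the left-hand side is at most $4K\CF^2$, while $\pen(N,M)\ge\rho^\star\log2$. So the required bound holds for every $M$ once $A^\star$ is large enough, and we take the infimum over $M$. \hfill$\square$

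\subsection{Proof of Lemma~\ref{lem:HD}}
By \eqref{eq:three}, the derivative defining $\mathcal D(U)$ is
\[
\sum_j\Big[a_j(\h)\otimes f_j^\star\otimes b_j(\f^\star)+a_j(\f^\star)\otimes h_j\otimes b_j(\f^\star)+a_j(\f^\star)\otimes f_j^\star\otimes b_j(\h)\Big].
\]
Integrating it against $\alpha_k$ in the first variable and $\beta_k$ in the third gives
\[
h_k+\big(\langle a_k(\h),\alpha_k\rangle+\langle b_k(\h),\beta_k\rangle\big)f_k^\star .
\]
If $\mathcal D(U)=0$, each $h_k$ is therefore a multiple of $f_k^\star$, so $U$ is diagonal. Its rows sum to zero, hence $U=0$. \hfill$\square$

\appendix
\section{Concentration inequality}\label{app:conc}

\begin{lemma}\label{lem:conc}
Under the assumptions of Theorem~\ref{thm:oracle}, there is $\lambda>0$, depending only on $\CF$ in Scenario A and on $\CF$ and $\Q^\star$ in Scenario B, such that for all $u$ with $\|u\|_{2,\infty}\le2\CF^3$ and all $y>0$,
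\[
\P\Big(|\nu(u)|>\frac18\|u\|_2^2+\frac y{\lambda N}\Big)\le2e^{1-y}.
\]
\end{lemma}

\begin{proof}
We construct a filtration $(\G_s)$ and $\G_{s+3}$-measurable variables $D_s$ such that
\begin{equation}\label{eq:mart}
\E[D_s\mid\G_s]=0,\quad|D_s|\le L,\quad\E[D_s^2\mid\G_s]\le L\|u\|_2^2,\quad\Big|N\nu(u)-\sum_{s=1}^ND_s\Big|\le L,
\end{equation}
where $L$ has the dependence announced for $\lambda$. Let $\mu=\E u(Z_1)$. In Scenario A, take $\G_s=\sigma(Z_1,\dots,Z_{s-1})$ and $D_s=u(Z_s)-\mu$, and use $g^\star\le\CF^3$.

In Scenario B, take $\G_s=\sigma(X_1,\dots,X_s,Y_1,\dots,Y_{s-1})$. Given $\G_s$, the triple $Z_s$ has a density that depends only on $X_s$ and is bounded by $\CF^3$, so $\E[u(Z_s)^2\mid\G_s]\le\CF^3\|u\|_2^2$. The function $m(k)=\E[u(Z_1)\mid X_1=k]-\mu$ therefore satisfies $\|m\|_\infty\le2\CF^{3/2}\|u\|_2$, and it is centered under $\pi^\star$. By geometric convergence, $w=\sum_{n\ge0}(\Q^\star)^{3n}m$ is well defined, with $\|w\|_\infty\le\kappa\|m\|_\infty$ for some $\kappa$ depending only on $\Q^\star$. Since $w-(\Q^\star)^3w=m$, the variables
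\[
D_s=u(Z_s)-\mu+w(X_{s+3})-w(X_s)
\]
satisfy the first three conditions of \eqref{eq:mart}. The last one holds because the terms in $w$ telescope to a sum of modulus at most $6\|w\|_\infty$.

Set $\lambda=1/(72L)$. As $e^z\le1+z+z^2$ for $|z|\le1$,
\[
\E[e^{3\lambda D_s}\mid\G_s]\le\exp(9\lambda^2L\|u\|_2^2)=\exp(\lambda\|u\|_2^2/8).
\]
We use convexity, and then condition successively along each residue class of $s\le N$ modulo $3$:
\[
\E e^{\lambda N\nu(u)}\le\frac e3\sum_{r=0}^2\E\exp\Big(3\lambda\sum_{s\equiv r}D_s\Big)\le\exp\big(1+\lambda N\|u\|_2^2/8\big).
\]
Markov's inequality, applied for $u$ and for $-u$, concludes the proof.
\end{proof}

\section{The constant when $\Y$ has infinite measure}\label{app:ex}
We show that for $\Y=\R$, no constant $A^\star$ depending only on $\Q^\star$, $\f^\star$ and $\CF$ is valid for all sets $\F$ and all sieves, even when $\hat\Q=\Q^\star$.

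For $0<q<1$, let $\mathbf R_q$ be the transition matrix with rows $(0,1,0)$, $(1-q,0,q)$ and $(1,0,0)$. It is invertible, irreducible and aperiodic. Its stationary three-step law $p_q$ gives mass $(1-q)/(2+q)$ to each of the paths $121$ and $212$, and mass $q/(2+q)$ to each of $123$, $231$ and $312$. Hence, for $q'\ne q$, there are positive numbers $d_1=d_2\ne d_3$ with $p_{q'}(i,j,l)=d_id_jd_l\,p_q(i,j,l)$.

Let $\Q^\star=\mathbf R_q\otimes\mathbf R_{q'}$, with nine states $k=(k',k'')$, and let the $f^\star_k$ be the indicators of disjoint unit intervals. Let $\sigma$ exchange $k'$ and $k''$, and set $c_k=d_{k'}/d_{k''}$. Then $(p^\star)^\sigma_{ijl}=c_ic_jc_l\,p^\star_{ijl}$, so the functions $h_k=c_kf^\star_{\sigma(k)}$ satisfy $g^{p^\star,\h}=g^\star$. Only their integrals exclude them as emission densities.

Fix $k_0$ with $c_{k_0}\neq1$, and let $\h^\theta$ be $\h$ with $h_{k_0}$ multiplied by $\theta$. The derivative of $\gamma_N(g^{p^\star,\h^\theta})$ at $\theta=1$ is $-2\nu(t)$, where $t(z)$ is $g^\star(z)$ times the number of coordinates of $z$ in the support of $h_{k_0}$. The variable $t(Z_1)$ is not constant. In Scenario A, the central limit theorem thus gives $\P(\nu(t)>0)\ge0.4$ for large $N$. For fixed $N$, the sample falls into the intervals in finitely many ways, so a single $\theta>1$, arbitrarily close to $1$, satisfies $\gamma_N(g^{p^\star,\h^\theta})<\gamma_N(g^\star)$ throughout this event.

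Now restore the integral of each $h_k^\theta$ to $1$ by adding a multiple of the uniform density $\psi$ on an interval disjoint from the previous ones. If that interval is long enough, the strict inequality persists. Let $\F$ consist of the resulting functions and the $f^\star_k$, and let the first sieve be spanned by $\psi$ and the $f_k^\star$. The assumptions of Theorem~\ref{thm:main} hold with $\CF$ independent of $N$. With probability at least $0.4$, the minimizer $\hat\f$ is not of the form $(\f^\star)^\tau$ with $\tau\in T_{\Q^\star}$. Every element of $\F$ other than $f_j^\star$ is at a distance from $f_j^\star$ bounded below independently of $N$, so on this event the loss is bounded away from zero. Yet for $x=1$, the identity relabeling and $\pen(N,M)=\rho^\star M\log N/N$, the bracket in Theorem~\ref{thm:main} is $O(\log N/N)$, and the failure probability allowed is less than $0.22$.

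\end{document}
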